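\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\card}{card}

\title{Finiteness of the equilibria of point charges of mixed signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

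\begin{document}

\begin{abstract}
We determine the finite sets of sites in $\R^k$ on which every non-zero choice of real charges produces finitely many equilibria. In $\R^3$ these are exactly the sets with no three points on a line and no four on a circle. In $\R^2$ there is no condition, which proves the finiteness conjecture for planar fields. The answer is the same for all the potentials $r^{-\alpha}$, $\alpha>0$.

We also study the curves of equilibria that can appear when the condition fails. For a fixed number of charges in $\R^3$ and all but finitely many $\alpha$, every such curve lies on a sphere or a plane. This fails for each even $\alpha$ if enough charges are allowed, and the analogous statement fails for the Newtonian potential in $\R^7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\ldots,a_N$ be distinct points of $\R^k$, called the \emph{sites}. Let $q=(q_1,\ldots,q_N)\in\R^N\setminus\{0\}$ be a vector of \emph{charges}, and let $\alpha>0$. We consider the potential
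\[
V(x)=\sum_{i=1}^N \frac{q_i}{|x-a_i|^{\alpha}}
\]
and its set of \emph{equilibria}
\[
\Cr(V)=\{x\in\R^k\setminus\{a_1,\ldots,a_N\}\mid \nabla V(x)=0\}.
\]
The Coulomb potential is the case $k=3$, $\alpha=1$. By an \emph{arc} we mean a non-constant real analytic map from an open interval to $\R^k$.

Enciso and Peralta-Salas \cite{EPS} recently proved that a Coulomb potential has finitely many equilibria if all the charges have the same sign, answering a question of Morse and Cairns \cite{MC}. For charges of both signs, $\Cr(V)$ can contain a line or a circle. The problem studied in this paper is to decide which positions of the sites allow $\Cr(V)$ to be infinite.

\subsection{Main results}

For $x\in\R^k$ we write $\hat x=(1,x,x\cdot x)\in\R^{k+2}$. We set $A_i=\hat a_i$ for $1\le i\le N$, and we represent the point at infinity by $A_0=(0,0,1)$.

\begin{definition}\label{def:tied}
The site $a_j$ is \emph{tied} if $A_j$ is a linear combination of at most $k$ of the vectors $A_i$, $0\le i\le N$, $i\ne j$.
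\end{definition}

Spheres and hyperplanes are given by linear equations in $\hat x$. Hence a site in $\R^3$ is tied if and only if it lies on a line through two other sites, or on a circle through three other sites. In $\R^2$ no site is tied (see Lemma \ref{lem:cone}).

\begin{theorem}\label{thm:main}
Let $\alpha>0$ be real, and let $a_1,\ldots,a_N\in\R^k$ be distinct.
\begin{enumerate}
\item If $q_j\neq0$ for some site $a_j$ which is not tied, then $\Cr(V)$ is finite.
\item If some site is tied, then $\Cr(V)$ is infinite for some $q\ne0$.
\end{enumerate}
In particular, for $k=3$, the set $\Cr(V)$ is finite for every $q\neq 0$ if and only if no three sites are collinear and no four are concyclic.
\end{theorem}

The next two theorems concern the shape of $\Cr(V)$ when it is infinite.

\begin{theorem}\label{thm:sphere}
For each $N$ there is a finite set $\mathcal{E}_N$ of algebraic numbers with the following property. If $k=3$ and $\alpha\notin\mathcal{E}_N$, then for any $N$ sites and any charges, every arc in $\Cr(V)$ lies on a sphere or a plane.
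\end{theorem}

\begin{theorem}\label{thm:twisted}
Let $p\ge1$ be an integer, let $k=4p-1$, and suppose that $p\alpha/2$ is a positive integer. Then there are sites and charges in $\R^k$ such that $\Cr(V)$ contains a closed analytic curve which lies on no hypersphere and in no hyperplane.

In particular, such curves exist in $\R^3$ for every even $\alpha$, and in $\R^7$ for the Newtonian exponent $\alpha=5$.
\end{theorem}

\subsection{A few remarks}

\begin{example}
Two examples of Janu\v{s}auskas are recalled in \cite{AHKT}. Alternating charges $\pm1$ at the vertices of a square produce a line of Coulomb equilibria. The charges $1,-1/\sqrt2,1$ at three equally spaced points of a line produce a circle. These illustrate the two ways in which a site in $\R^3$ can be tied.
\end{example}

\begin{remark}
The first part of Theorem \ref{thm:main} needs only one site which is not tied. The other sites are arbitrary, and no genericity is required of the charges.
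\end{remark}

\begin{remark}
Suppose that the charges come in pairs of opposite values which are mirror images in a plane. Then $V$ vanishes on that plane, and each zero of its normal derivative there is an equilibrium. The Kelvin transform carries this classical construction from planes to spheres. This is why both occur in Theorem \ref{thm:sphere}.
\end{remark}

\begin{remark}
By Theorem \ref{thm:twisted}, each positive even integer belongs to $\mathcal{E}_N$ for all large $N$. We do not know whether $1$ can be excluded from every $\mathcal{E}_N$. Thus Theorem \ref{thm:main} covers the Coulomb potential, but we leave open whether a Coulomb field in $\R^3$ can vanish on a curve lying on no sphere or plane.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Put $\beta=1+\alpha/2$, $\ell_i=|x-a_i|^2$ and $w_i=q_i\ell_i^{-\beta}$. Along an arc of equilibria, a linear combination of the $A_i$ with coefficients $w_i$ is a multiple of $\hat x$ (Proposition \ref{prop:identities}). This is a polynomial identity in $x$ and $w$. We would like to continue it to a complex point where $\ell_j$ vanishes, and to see how the pole of $w_j$ cancels. For irrational $\alpha$, however, the arc need not be algebraic.

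We therefore pass to the Zariski closure of the arc in the space of the variables $(x,w)$. An argument of Ax gives a lower bound on its dimension (Proposition \ref{prop:dimension}). The bound is just large enough to cut out an algebraic curve on which the orders of $w_i$ and $\ell_i^{-\beta}$ agree up to a small relative error (Proposition \ref{prop:curve}). On this curve there is a point where $w_j$ is large compared with the terms that remain regular. The vectors $A_i$ of the other singular terms lie, together with $A_j$, in a real subspace of dimension $k$. Cancellation then forces $a_j$ to be tied.

\subsection{Connection to prior work}

Most results on Maxwell's problem count only isolated or non-degenerate equilibria. Upper bounds are given in \cite{GNS,Zol,EFO}, and Maxwell's proposed bound is disproved in \cite{ABK}. Morse and Cairns \cite{MC} showed that, for fixed charges, a generic position of one site makes all equilibria non-degenerate. The exceptional positions there depend on the charges.

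For Coulomb charges of arbitrary signs, it is proved in \cite{EPS} that only finitely many equilibria satisfy $\sum_i q_i|x-a_i|^{-3}\ne0$. Theorem \ref{thm:main} has no such restriction. We take from \cite{EPS} the use of a compact Riemann surface mapped to the quadric of null vectors. Our treatment of the real and non-real points of that surface also follows their pole estimate. The additional ingredients are the reduction from arbitrary real exponents to algebraic curves, and the linear dependence which we extract at a pole.

For sites in a plane, the finiteness of the set of equilibria in that plane is stated as an open conjecture by Erd\'elyi, Rosenblatt and Rosenblatt \cite{ERR}, who prove it for collinear sites. The arguments with logarithmic forms in Section \ref{subsec:forms} are due to Ax \cite{Ax}. The proof of Theorem \ref{thm:twisted} uses iterated sumsets to produce a graph of large average degree, a device familiar from the unit distance problem.

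Section \ref{sec:prelim} collects facts about the light cone, definable sets and logarithmic forms. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the other two theorems in Section \ref{sec:shape}. Section \ref{sec:applications} contains two consequences.

\section{Some preliminaries}\label{sec:prelim}

\subsection{The light cone}

\begin{notation}
We equip $\R^{k+2}=\R\times\R^k\times\R$ with the form
\[
\la (s,y,t),(s',y',t')\ra=st'+ts'-2\,y\cdot y',
\]
of signature $(1,k+1)$, and we extend it bilinearly to $\C^{k+2}$. A vector $X$ is \emph{null} if $X\ne0$ and $\la X,X\ra=0$. We set
\[
\beta=1+\alpha/2,\qquad \ell_i(x)=\la \hat x,A_i\ra\quad(0\le i\le N).
\]
Thus $\ell_0=1$, and $\ell_i(x)=(x-a_i)\cdot(x-a_i)$ for $i\ge1$.
\end{notation}

The real null vectors are the non-zero multiples of $A_0$ and of the vectors $\hat x$, $x\in\R^k$. Note also that
\begin{equation}\label{eq:grad}
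\nabla V(x)=-\alpha\sum_{i=1}^N q_i\ell_i(x)^{-\beta}(x-a_i).
\end{equation}

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item Two non-proportional real null vectors are not orthogonal. Any real subspace containing both is non-degenerate, and its orthogonal complement is negative definite.
\item Three pairwise non-proportional real null vectors are linearly independent.
\item Let $X_0\in\C^{k+2}$ be a null vector which is not a multiple of a real vector. Then $\la X_0,\overline{X_0}\ra\neq0$, and the real vectors orthogonal to $X_0$ form a subspace of dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In signature $(1,k+1)$ the form does not vanish identically on any real plane. So two non-proportional real null vectors span a plane of signature $(1,1)$. Such a plane contains a vector of positive square, and exactly two null lines. This gives (1) and (2).

For (3), write $X_0=Y+\ii Y'$ with $Y,Y'$ real and linearly independent. Then $\la Y,Y\ra=\la Y',Y'\ra$ and $\la Y,Y'\ra=0$. Hence $\la X_0,\overline{X_0}\ra=2\la Y,Y\ra\ne0$. A real vector is orthogonal to $X_0$ exactly when it is orthogonal to both $Y$ and $Y'$.
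\end{proof}

\begin{lemma}\label{lem:sufficient}
If $x\in\R^k$ is not a site, and $\sum_{i=1}^Nq_i\ell_i(x)^{-\beta}A_i$ is a multiple of $A_0$, then $x\in\Cr(V)$.
\end{lemma}

\begin{proof}
The first $k+1$ coordinates give $\sum_i q_i\ell_i(x)^{-\beta}=0$ and $\sum_i q_i\ell_i(x)^{-\beta}a_i=0$. Now use \eqref{eq:grad}.
\end{proof}

\subsection{Definable sets}\label{subsec:definable}

The set $\Cr(V)$ is definable in the real exponential field $\R_{\exp}$, uniformly in the sites, the charges and $\alpha$. This structure is o-minimal \cite{Wil} and has analytic cell decomposition \cite{DM}. We use three standard consequences (see also \cite{Dries}).
\begin{enumerate}
\item An infinite definable set contains an arc.
\item If $x$ lies in the closure of a definable set $S$, then there is a continuous path $y:[0,1)\to\R^k$ with $y(0)=x$, which is analytic on $(0,1)$ and maps $(0,1)$ into $S$.
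\item A definable subset of $\R$ which contains no interval is finite.
\end{enumerate}

\subsection{Logarithmic forms}\label{subsec:forms}

\begin{notation}
Let $\M$ be the fraction field of the ring of complex-valued real analytic functions on an open interval, and let $\partial=d/dt$. The constants of $\partial$ are $\C$. We denote by $\Omega$ the $\M$-vector space of K\"ahler differentials of $\M$ over $\C$, and by $[f]$ the class of $f\in\M^*$ in $\M^*/\C^*$.
\end{notation}

If a subfield $\C\subset F\subset\M$ has transcendence degree $r$ over $\C$, then the forms $df$, $f\in F$, span a subspace of $\Omega$ of dimension $r$. There are an $\M$-linear map $\iota:\Omega\to\M$ and an additive map $L:\Omega\to\Omega$ such that
\[
\iota(f\,dg)=f\,\partial g,\qquad L(f\,dg)=\partial f\,dg+f\,d(\partial g).
\]
In particular $L(df/f)=d(\partial f/f)$.

\begin{lemma}[\cite{Ax}; see also \cite{Ros}]\label{lem:dlog}
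The $\C$-linear map $\C\otimes_\Z(\M^*/\C^*)\to\Omega$ which sends $c\otimes[f]$ to $c\,df/f$ is injective.
\end{lemma}

\begin{lemma}[\cite{Ax}]\label{lem:horizontal}
Forms in the kernel of $L$ which are linearly independent over $\C$ are linearly independent over $\M$.
\end{lemma}

\begin{proof}
Otherwise choose a relation $\sum_i f_i\omega_i=0$ with the least number of non-zero terms, and with one coefficient equal to $1$. Applying $L$ gives the shorter relation $\sum_i(\partial f_i)\omega_i=0$. So every $f_i$ is constant, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Deleting the sites with zero charge changes $\Cr(V)$ by at most finitely many points, and it cannot make a site tied. In the next three propositions we therefore assume that all $q_i$ are non-zero. We also fix an arc $x=x(t)$ in $\Cr(V)$. The potential has a constant value $c$ on this arc.

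\begin{notation}\label{not:w}
We regard the coordinates of $x$ and the functions $\ell_i=\ell_i(x)$ as elements of $\M$. We set $w_0=-c$, and for $1\le i\le N$,
\[
w_i=q_i\ell_i^{-\beta},\qquad
\eta_i=1\otimes[w_i]+\beta\otimes[\ell_i],\qquad
\omega_i=\frac{dw_i}{w_i}+\beta\frac{d\ell_i}{\ell_i}.
\]
Let $B\subset\{1,\ldots,N\}$ be such that $(\eta_b)_{b\in B}$ is a basis of the $\C$-span of $\eta_1,\ldots,\eta_N$. Let $Z$ be the irreducible affine variety with coordinate ring
\[
\C[x,\;w_1^{\pm1},\ldots,w_N^{\pm1},\;\ell_1^{-1},\ldots,\ell_N^{-1}]\subset\M.
\]
\end{notation}

\begin{proposition}\label{prop:identities}
With $\sigma=w_1+\cdots+w_N$, the following identities hold on $Z$:
\begin{equation}\label{eq:identities}
\sum_{i=0}^N w_i\ell_i=0,\qquad \sum_{i=0}^N w_iA_i=\sigma\hat x.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to check them in $\M$. The first says that $V=c$ on the arc. By \eqref{eq:grad} we have $\sum_{i\ge1}w_ia_i=\sigma x$. This, together with the definition of $\sigma$, gives the first $k+1$ coordinates of the second identity. For the last coordinate,
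\[
w_0+\sum_{i\ge1}w_i\,a_i\cdot a_i
=-c+\sum_{i\ge1}w_i(\ell_i+2x\cdot a_i-x\cdot x)=\sigma\,x\cdot x.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\dim Z\ge\card B+1$.
\end{proposition}

\begin{proof}
Since $\partial w_i/w_i+\beta\,\partial\ell_i/\ell_i=0$, we have $\iota(\omega_i)=0$ and $L\omega_i=0$. By Lemmas \ref{lem:dlog} and \ref{lem:horizontal}, the forms $\omega_b$, $b\in B$, are linearly independent over $\M$. Some coordinate $x_\nu$ of the arc is non-constant, and so $\iota(dx_\nu)\ne0$. Thus $dx_\nu$ and the $\omega_b$ are linearly independent. All of them lie in the span of the differentials of the function field of $Z$.
\end{proof}

\begin{proposition}\label{prop:curve}
For every $\eps>0$ there are a compact connected Riemann surface $\Gamma$ and meromorphic functions $x=(x_1,\ldots,x_k)$, $w_1,\ldots,w_N$ on $\Gamma$ with the following properties, where $\ell_i=\ell_i(x)$ and $w_0=-c$.
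\begin{enumerate}
\item The identities \eqref{eq:identities} hold, and none of $w_i,\ell_i$, $1\le i\le N$, vanishes identically.
\item For every $P\in\Gamma$ and $1\le i\le N$,
\[
|\ord_Pw_i+\beta\ord_P\ell_i|\le\eps\max_{1\le l\le N}|\ord_P\ell_l|.
\]
\item The map $x$ is non-constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eta_i=\sum_{b\in B}c_{ib}\eta_b$ with $c_{ib}\in\C$. Choose integers $r$ and $s>0$ such that
\[
|\beta-r/s|\sum_{b\in B}|c_{ib}|\le\eps\qquad(1\le i\le N).
\]
The functions $w_b^{s}\ell_b^{r}$, $b\in B$, define a morphism $Z\to\C^{B}$. By Proposition \ref{prop:dimension}, a non-empty fiber has positive dimension, and hence contains an irreducible curve. Let $\Gamma$ be the smooth projective model of this curve, with the functions induced from $Z$. Property (1) follows from Proposition \ref{prop:identities} and the definition of $Z$.

Let $G\subset\M^*/\C^*$ be the group generated by the classes $[w_i]$ and $[\ell_i]$, $1\le i\le N$. Its elements are classes of units on $Z$. So each $P\in\Gamma$ defines a homomorphism $\ord_P:G\to\Z$, which we extend linearly to the subspace $\C\otimes G$ of $\C\otimes(\M^*/\C^*)$. Since $w_b^s\ell_b^r$ is constant on $\Gamma$, we have $\ord_P\eta_b=(\beta-r/s)\ord_P\ell_b$. Therefore
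\[
\ord_Pw_i+\beta\ord_P\ell_i=\ord_P\eta_i=(\beta-r/s)\sum_{b\in B}c_{ib}\ord_P\ell_b,
\]
and (2) follows.

If $x$ were constant, then by (2) the $w_i$ would have no zeros or poles, and would be constant as well. This is impossible, since $x$ and the $w_i$ are coordinates on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with part (1). Suppose that $\Cr(V)$ is infinite. As above we may assume that all charges are non-zero. We fix $j\geq 1$ and show that $a_j$ is tied.

By Section \ref{subsec:definable}, $\Cr(V)$ contains an arc. We apply Proposition \ref{prop:curve} with
\[
\eps=\frac{\beta-1}{3(N+1)}.
\]
For $P\in\Gamma$, let $-h(P)$ be the least order at $P$ of a coordinate of $\hat x$. Put
\[
n_i(P)=\ord_P\ell_i+h(P)\quad(0\le i\le N),\qquad n(P)=\sum_{i=0}^Nn_i(P).
\]
These are non-negative integers, and $n_0=h$. Since a principal divisor has degree zero, $\sum_Pn_i(P)=\sum_Ph(P)$ for every $i$. This sum is positive, because $x$ is non-constant and so has a pole. Thus the finite set of points with $n(P)>0$ is non-empty, and the sum of $(N+1)n_j(P)-n(P)$ over this set is zero. We can therefore fix a point $P$ with
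\[
0<n(P)\le(N+1)\,n_j(P).
\]
From now on we omit $P$ from the notation.

Let $z$ be a local coordinate at $P$, and let $X=z^h\hat x$. Then $X$ is holomorphic at $P$, its value $X_0$ there is null, and $n_i=\ord\la X,A_i\ra$. Let $I$ be the set of $i\in\{0,\ldots,N\}$ with $w_i\not\equiv0$, and let
\[
J=\{i\in I\mid n_i>0\}=\{i\in I\mid \la X_0,A_i\ra=0\}.
\]
Note that $j\in J$. Put $\delta=\eps n$, so that $2\delta<(\beta-1)n_j$. Since $|\ord\ell_l|=|n_l-n_0|\le n$ for all $l$, Proposition \ref{prop:curve} gives
\[
|\ord w_i-\beta h+\beta n_i|\le\delta\qquad(i\in I).
\]
(If $0\in I$, the left side is zero for $i=0$.) Writing $\mu=\beta h-\delta$, we obtain
\begin{equation}\label{eq:orders}
\ord w_i\ge\mu\quad(i\in I\setminus J),\qquad \ord w_j+n_j<\mu.
\end{equation}
We distinguish two cases.

\smallskip
\noindent\textbf{Case 1:} \emph{$X_0$ is a multiple of a real vector.}
By Lemma \ref{lem:cone}(1), each $A_i$ with $i\in J$ is proportional to $X_0$. Hence $J=\{j\}$. By \eqref{eq:identities},
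\[
\sum_{i\in I}w_i\la X,A_i\ra=0.
\]
By \eqref{eq:orders}, the term with $i=j$ has order less than $\mu$, and every other term has order at least $\mu$. So this case does not occur.

\smallskip
\noindent\textbf{Case 2:} \emph{$X_0$ is not a multiple of a real vector.}
With $\tau=z^{-h}\sigma$, the second identity in \eqref{eq:identities} reads
\[
\sum_{i\in I}w_iA_i=\tau X.
\]
We pair it with the constant vector $\overline{X_0}$. The terms with $i\in J$ drop out, since the $A_i$ are real. Moreover $\la X,\overline{X_0}\ra$ does not vanish at $P$, by Lemma \ref{lem:cone}(3). It follows from \eqref{eq:orders} that $\ord\tau\ge\mu$. Hence every coordinate of
\[
\sum_{i\in J}w_iA_i=\tau X-\sum_{i\in I\setminus J}w_iA_i
\]
has order at least $\mu$.

Suppose that $A_j$ is not in the span of the $A_i$, $i\in J\setminus\{j\}$. Applying a linear form which vanishes on those vectors but not on $A_j$, we get $\ord w_j\ge\mu$, contrary to \eqref{eq:orders}. So $A_j$ lies in this span. By Lemma \ref{lem:cone}(3) the span has dimension at most $k$. Thus $a_j$ is tied, and part (1) is proved.

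\smallskip
We turn to part (2). Suppose that $a_j$ is tied. Then there is a relation $\sum_{i\in J}c_iA_i=0$, with $j\in J\subset\{0,\ldots,N\}$ and $c_j\ne0$, such that the span $\Pi$ of the $A_i$, $i\in J$, has dimension at most $k$. By Lemma \ref{lem:cone}(1), $\R^{k+2}=\Pi\oplus\Pi^\perp$, where $\Pi^\perp$ is negative definite of dimension at least two.

Choose a point $y\in\R^k$, not a site, with $\hat y\notin\Pi$. Set $q_i=c_i\ell_i(y)^{\beta}$ for $i\in J\setminus\{0\}$, and $q_i=0$ otherwise. Write $\hat y=Y+Y'$ with $Y\in\Pi$ and $0\ne Y'\in\Pi^\perp$. There are infinitely many $Y''\in\Pi^\perp$ with $\la Y'',Y''\ra=\la Y',Y'\ra$. The vectors $Y+Y''$ are null, and
\[
\la Y+Y'',A_i\ra=\ell_i(y)>0\qquad(i\in J).
\]
In particular they are pairwise non-proportional. All but finitely many of them have the form $\lambda\hat x$, with $\lambda>0$ and $x$ not a site. For such $x$ we have $\ell_i(x)=\ell_i(y)/\lambda$ for $i\in J$, and therefore
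\[
\sum_{i=1}^Nq_i\ell_i(x)^{-\beta}A_i=\lambda^\beta\sum_{i\in J\setminus\{0\}}c_iA_i\in\R A_0.
\]
By Lemma \ref{lem:sufficient}, all these points are equilibria.
\end{proof}

\section{Proofs of Theorem \ref{thm:sphere} and Theorem \ref{thm:twisted}}\label{sec:shape}

\subsection{Transcendental exponents}

\begin{proposition}\label{prop:transcendental}
Let $k=3$, and let $\alpha$ be transcendental. On every arc in $\Cr(V)$, one of the ratios $\ell_i/\ell_j$, $0\le i<j\le N$, is constant.
\end{proposition}

\begin{proof}
We may assume that all charges are non-zero, and we use Notation \ref{not:w}. Put $u_i=w_i\ell_i$ for $0\le i\le N$. Each $u_i$ is a constant multiple of $\ell_i^{1-\beta}$, only $u_0$ can be zero, and $\sum_{i=0}^Nu_i=0$. Let $Y\subset\mathbb{P}^4_\C$ be the Zariski closure of the arc $[\hat x(t)]$. It is an irreducible subvariety of the quadric $\la X,X\ra=0$.

\smallskip
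\noindent\textbf{Case 1:} $\dim Y=1$.
The $\ell_i$ are meromorphic functions on the normalization of $Y$. Remove their zeros and poles. Analytic continuation on the resulting surface multiplies each non-zero $u_i$ by a character of the fundamental group. Distinct characters are linearly independent, so the relation $\sum_iu_i=0$ forces two of the non-zero functions, say $u_i$ and $u_j$, to have the same character. A small loop about a point $P$ then shows that $(1-\beta)\ord_P(\ell_i/\ell_j)$ is an integer. As $\beta$ is irrational, $\ell_i/\ell_j$ has no zeros or poles, and it is constant.

\smallskip
\noindent\textbf{Case 2:} $\dim Y\ge2$.
In $\Omega$ we have $\sum_{i\ge1}w_i\,d\ell_i=2\sum_{i\ge1}w_i(x-a_i)\cdot dx=0$. Hence
\[
\sum_{i=1}^Nu_i\omega_i=d\Big(\sum_{i=1}^Nw_i\ell_i\Big)+(\beta-1)\sum_{i=1}^Nw_i\,d\ell_i=0.
\]
By Lemmas \ref{lem:dlog} and \ref{lem:horizontal}, the vector $(u_1,\ldots,u_N)$ lies in the $\M$-span of
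\[
\Lambda=\Big\{e\in\C^N\;\Big|\;\sum_ie_i\eta_i=0\Big\}.
\]

We identify $\Lambda$. Define linear maps $S,T:\Q^N\to\Q\otimes(\M^*/\C^*)$ by $Se=\sum_ie_i\otimes[w_i]$ and $Te=\sum_ie_i\otimes[\ell_i]$. They have the same kernel $K$, because for $e\in\Z^N$ the function $\prod_iw_i^{e_i}$ is a constant multiple of $(\prod_i\ell_i^{e_i})^{-\beta}$. On $\Q^N/K$ the map $S$ is injective. So some maximal minor of $S+\lambda T$ on this quotient is a non-zero polynomial in $\lambda$ with rational coefficients. It does not vanish at the transcendental number $\beta$. Since $\Lambda$ is the kernel of $S+\beta T$ on $\C^N$, it follows that $\Lambda=\C\otimes K$. Consequently
\begin{equation}\label{eq:valuation}
\sum_{i=1}^Nv(\ell_i)\,u_i=0
\end{equation}
for every discrete valuation $v$ of $\C(Y)$ which is trivial on $\C$.

On the normalization of $Y$, choose a prime divisor along which the linear form $\la X,A_1\ra$ vanishes. Let $v$ be its valuation, and let $n_i\ge0$ be the order of vanishing of $\la X,A_i\ra$ along it. Then $v(\ell_i)=n_i-n_0$. From \eqref{eq:valuation} and $\sum_{i=0}^Nu_i=0$ we get
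\[
\sum_{i=0}^Nn_iu_i=0.
\]
The image of the divisor in $Y$ has positive dimension. By Lemma \ref{lem:cone}, the orthogonal complement of any three of the $A_i$ is a definite plane, so the three corresponding hyperplanes meet the quadric in only two points. Hence at most two of the $n_i$ are positive. Since $n_1u_1\ne0$, we have $n_1u_1+n_ju_j=0$ for some $j\ne1$. So $\ell_1/\ell_j$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
For $x\in\Cr(V)$ and $0\le i<j\le N$, let
\[
\Sigma_{ij}(x)=\{y\in\R^3\mid\ell_i(y)\ell_j(x)=\ell_j(y)\ell_i(x)\}.
\]
This is a sphere or a plane through $x$. Consider the following property: every $x\in\Cr(V)$ has a neighborhood in $\Cr(V)$ which is contained in $\bigcup_{i<j}\Sigma_{ij}(x)$. By analyticity, it implies that every arc in $\Cr(V)$ lies on a single sphere or plane. Let $\mathcal{E}_N$ be the set of $\alpha>0$ for which the property fails for some $N$ sites and some charges. This set is definable in $\R_{\exp}$.

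Suppose that the property fails at $x$. By Section \ref{subsec:definable}, there is an arc in $\Cr(V)$ which tends to $x$ and avoids every $\Sigma_{ij}(x)$. No ratio $\ell_i/\ell_j$ is constant on this arc, since by continuity the constant would be its value at $x$. By Proposition \ref{prop:transcendental}, $\alpha$ is algebraic. So $\mathcal{E}_N$ consists of algebraic numbers. It contains no interval, and is therefore finite.
\end{proof}

\subsection{A curve of equilibria on no sphere}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $m=p\beta$, which is a positive integer. We work in the real vector space $\R\times\C^{2p}$ with the quadratic form $y_0^2-\sum_{j=1}^{2p}|y_j|^2$, which has signature $(1,k+1)$. For positive numbers $r_1,\ldots,r_{2p}$ with $\sum_jr_j^2=1$, consider the curve of null vectors
\[
X(\theta)=(1,\;r_1e^{\ii\theta},\;r_2e^{2\ii\theta},\;\ldots,\;r_{2p}e^{2p\ii\theta}).
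\]
The map $A\mapsto\la X(\theta),A\ra$ is a linear isomorphism onto the space of real trigonometric polynomials
\[
g(\theta)=g_0+\sum_{j=1}^{2p}\operatorname{Re}(g_je^{j\ii\theta}).
\]
In particular the vectors $X(\theta)$ span the whole space. The vector $A(g)$ corresponding to $g$ has square
\[
Q(g)=g_0^2-\sum_{j=1}^{2p}|g_j|^2/r_j^2.
\]

We first find a family of null vectors. For $0<\kappa<1$ and $\varphi\in\R/2\pi\Z$, put
\[
f_{\kappa,\varphi}(\theta)=1+\kappa\cos(\theta-\varphi)>0.
\]
The number $F(\kappa,\kappa',\Delta)=Q(f_{\kappa,\varphi}^p\,f_{\kappa',\varphi+\Delta}^p)$ does not depend on $\varphi$. We take $r_1^2\le1/2$ and $r_2=\cdots=r_{2p}$, so that $r_j^2\ge1/(4p)$ for $j\ge2$. The polynomial $(1-\kappa^2\cos^2\theta)^p$ has $g_1=0$, and it tends to $1$ as $\kappa\to0$. So we can fix $\kappa_0\in(0,1)$ such that $F(\kappa_0,\kappa_0,\pi)>0$ for all such choices of the $r_j$. The polynomial $(1+\kappa_0\cos\theta)^{2p}$ has $g_1>0$, so we can then fix $r_1$ small enough that $F(\kappa_0,\kappa_0,0)<0$. By continuity, for all $\kappa,\kappa'$ near $\kappa_0$ there is a $\Delta$ with $F(\kappa,\kappa',\Delta)=0$.

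Next we choose a finite subfamily which has many members but uses few factors. Fix an integer $s>8m(k+2)+1$, distinct numbers $\kappa_1,\ldots,\kappa_s$ near $\kappa_0$, and angles $\Delta_{ab}$ with $F(\kappa_a,\kappa_b,\Delta_{ab})=0$ for $1\le a<b\le s$. Let
\[
\Phi_M=\Big\{\sum_{a<b}n_{ab}\Delta_{ab}\;\Big|\;n_{ab}\in\{0,\ldots,M\}\Big\}\subset\R/2\pi\Z.
\]
The cardinality of $\Phi_M$ is bounded by a polynomial in $M$, so we can fix $M$ with $\card\Phi_{M+1}\le2\card\Phi_M$. Let $\mathcal{F}$ be the set of functions $f_{\kappa_a,\varphi}$ with $1\le a\le s$ and $\varphi\in\Phi_{M+1}$. Let $\mathcal{G}$ be the set of products
\[
g=f_{\kappa_a,\varphi}^p\,f_{\kappa_b,\varphi+\Delta_{ab}}^p,\qquad a<b,\quad\varphi\in\Phi_M.
\]
Each $A(g)$, $g\in\mathcal{G}$, is null, and both factors of $g$ are powers of members of $\mathcal{F}$.

As a rational function of $\zeta=e^{\ii\theta}$, the function $f_{\kappa,\varphi}$ has the two simple zeros $-e^{\ii\varphi}\rho^{\pm1}$, where $\rho=(1-\sqrt{1-\kappa^2})/\kappa\in(0,1)$. Since $\rho$ is strictly increasing in $\kappa$, distinct members of $\mathcal{F}$ have no common zero. Hence the products listed above are pairwise non-proportional, and
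\[
\card\mathcal{G}=\binom s2\card\Phi_M\ge\frac{s-1}{4}\card\mathcal{F}>2m(k+2)\card\mathcal{F}.
\]

For $g\in\mathcal{G}$, the function $g^{-\beta}$ is the $(-m)$-th power of a product of two distinct members of $\mathcal{F}$. So it is a rational function of $\zeta$ which vanishes at infinity. Its poles have order at most $m$, and they lie among the $2\card\mathcal{F}$ zeros of the members of $\mathcal{F}$. Such functions form a complex vector space of dimension $2m\card\mathcal{F}$. The vector-valued functions $g^{-\beta}A(g)$, $g\in\mathcal{G}$, are therefore linearly dependent over $\C$. They are real for real $\theta$, so there are real numbers $c_g$, not all zero, with
\begin{equation}\label{eq:relation}
\sum_{g\in\mathcal{G}}c_g\,\la X(\theta),A(g)\ra^{-\beta}A(g)=0\qquad(\theta\in\R).
\end{equation}

Finally we return to $\R^k$. Since each $g$ is positive, the vectors $X(\theta)$ and $A(g)$ lie in the same half of the light cone. Choose a vector in that half which is proportional to none of them, and identify $\R\times\C^{2p}$ isometrically with $\R^{k+2}$ so that this vector becomes $A_0$. Then
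\[
X(\theta)=\lambda(\theta)\,\hat x(\theta),\qquad A(g)=\lambda_g\,\hat a_g,
\]
with $\lambda(\theta),\lambda_g>0$. The points $a_g$ are distinct, and $x(\theta)$ is a closed analytic curve which avoids them. Place the charge $c_g\lambda_g^{1-\beta}$ at $a_g$. By \eqref{eq:relation} and Lemma \ref{lem:sufficient}, every point $x(\theta)$ is an equilibrium. As the vectors $\hat x(\theta)$ span $\R^{k+2}$, the curve lies on no hypersphere and in no hyperplane.
\end{proof}

\section{Applications}\label{sec:applications}

The case $\alpha=1$ of the following statement is the conjecture on planar fields stated in \cite{ERR}.

\begin{corollary}
For any distinct sites in $\R^2$, any real charges which are not all zero, and any $\alpha>0$, the field
\[
\sum_{i=1}^Nq_i\frac{x-a_i}{|x-a_i|^{\alpha+2}}
\]
has finitely many zeros in $\R^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cone}(2), no site in $\R^2$ is tied. Apply Theorem \ref{thm:main}.
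\end{proof}

In space we obtain a finiteness counterpart of the theorem of Morse and Cairns on moving a single site. The exceptional set is explicit, and it depends neither on the charges nor on the exponent.

\begin{corollary}
Let $a_2,\ldots,a_N\in\R^3$ be distinct, $N\geq 3$. Let $E$ be the union of the lines through two of these points and the circles through three of them. If $a_1\notin E$ and $q_1\ne0$, then $\Cr(V)$ is finite for all real $q_2,\ldots,q_N$ and all $\alpha>0$.
\end{corollary}

\begin{proof}
The site $a_1$ is not tied, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
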